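\documentclass[11pt,leqno]{article}

\usepackage{amsfonts,latexsym,amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ls}{\leqslant}
\newcommand{\gr}{\geqslant}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Prob}{{\mathbb P}}
\newcommand{\one}{{\bf 1}}

\begin{document}
\small

\title{\bf Rogers-Shephard inequalities for the entropy of log-concave random vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\footnotesize Madiman and Kontoyiannis conjectured an entropic form of the Rogers-Shephard inequality:
if $X$ and $Y$ are independent random vectors in $\R^n$ with the same log-concave density, then
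$h(X-Y)\ls h(X)+n\log 2$. We prove this conjecture and show that equality holds only for affine images of products of
exponential distributions. The inequality extends to all R\'enyi entropies of order $\alpha\gr 1$, and to weighted
and higher order differences. For $\alpha<1$ the best dimension-free constant is larger, and we determine it.
On the line and on the integers we obtain the sharp constant $\log 2$ for every order.
\end{abstract}

\section{Introduction}

The inequality of Rogers and Shephard \cite{RS} bounds the volume of the difference body of a convex body $K$ in $\R^n$ by
\begin{equation}\label{eq:intro-1}|K-K|\ls \binom{2n}{n}|K|,\end{equation}
with equality exactly for simplices. Schneider \cite{Schneider-1970} extended it to differences of higher order:
for every $m\gr 1$,
\begin{equation}\label{eq:intro-2}
\big|\{(x_1-x_0,\ldots ,x_m-x_0):x_0,\ldots ,x_m\in K\}\big|\ls \binom{mn+n}{n}|K|^m.\end{equation}
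The sharp bound for the weighted differences $aK-bK$ follows from Godbersen's conjecture, recently proved by Kotrbat\'y and
Mouamine \cite{KM}. Functional versions of \eqref{eq:intro-1}, with a sup-convolution in place of the Minkowski sum,
go back to Colesanti \cite{Colesanti}; see also \cite{MMZZ}.

In information theory, convex bodies correspond to random vectors with log-concave densities, the logarithm of volume
to the entropy $h(X)=-\int f\log f$, and Minkowski sums to sums of independent vectors.
Let $X,Y$ be independent random vectors in $\R^n$ with the same log-concave density $f$. The entropy power inequality, which
is the counterpart of the Brunn-Minkowski inequality, gives $h(X\pm Y)\gr h(X)+\frac n2\log 2$. In the other direction, Cover
and Zhang \cite{CZ} observed that $h(X+Y)\ls h(2X)=h(X)+n\log 2$; this is the counterpart of $K+K=2K$.
As in the case of convex bodies, the difference is the more delicate operation. Madiman and Kontoyiannis \cite{MK} studied
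entropic versions of \eqref{eq:intro-1} and conjectured that the sharp one is
\begin{equation}\label{eq:intro-3}h(X-Y)\ls h(X)+n\log 2,\end{equation}
with the product of $n$ exponential distributions in the role of the simplex (see also \cite{MT}).

Weaker forms of \eqref{eq:intro-3} are known. The entropy bounds of Bobkov and Madiman \cite{BM} imply it with $1$ in place of
$\log 2=0.693\ldots$ A recent preprint \cite{OAI} on the strong slicing conjecture establishes that
$h(X)\gr n+\frac12\log\det {\rm Cov}(X)$. Comparing $X-Y$ with a Gaussian vector of the same covariance, one then gets the constant
$\frac12\log (4\pi /e)=0.765\ldots$ The work closest to ours is that of Melbourne and Tkocz \cite{MT}, who considered the R\'enyi entropies
$h_{\alpha }(X)=\frac{1}{1-\alpha }\log\int f^{\alpha }$, where $h_1=h$. They proved that
\begin{equation}\label{eq:intro-4}h_{\alpha }(X-Y)\ls h_{\alpha }(X)+
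\begin{cases}n\log 2 & \hbox{if }2\ls\alpha\ls\infty ,\\[2pt] n\,\frac{\log\alpha }{\alpha -1} & \hbox{if }0<\alpha\ls 2.\end{cases}
\end{equation}
This is sharp for $\alpha\gr 2$, while at $\alpha =1$ it gives again the constant $1$.

Our first result confirms the conjecture and identifies the extremals. We say that $X$, or its density, is \emph{of exponential type} if
$X=A(\xi_1,\ldots ,\xi_n)+x_0$, where $A$ is an invertible linear map, $x_0\in\R^n$, and $\xi_1,\ldots ,\xi_n$ are independent
with density $e^{-t}$ on $[0,\infty )$.

\begin{theorem}\label{th:intro-1}Let $X$ and $Y$ be independent random vectors in $\R^n$ with the same log-concave density. Then,
$$h(X-Y)\ls h(X)+n\log 2.$$
Equality holds if and only if $X$ is of exponential type.
\end{theorem}

Theorem \ref{th:intro-1} is a special case of a statement which covers all orders $\alpha\gr 1$, arbitrary weights and any number of vectors.
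For $a=(a_0,\ldots ,a_m)\in (0,\infty )^{m+1}$ we set $s(a)=\sum_{i=0}^m\prod_{j\neq i}a_j$.

\begin{theorem}\label{th:intro-2}Let $m\gr 1$, let $X=X_0,X_1,\ldots ,X_m$ be independent random vectors in $\R^n$ with the same
log-concave density, and let $a_0,\ldots ,a_m>0$. For every $1\ls\alpha\ls\infty $ we have
\begin{equation}\label{eq:intro-5}
h_{\alpha }(a_1X_1-a_0X_0,\ldots ,a_mX_m-a_0X_0)\ls m\,h_{\alpha }(X)+n\log s(a).\end{equation}
If $X$ is of exponential type then equality holds. For $1\ls\alpha <\infty $ there are no other cases of equality.
\end{theorem}

When all the weights are equal to $1$, the last term is $n\log (m+1)$ and we get the entropic form of \eqref{eq:intro-2}. When $m=1$ we get
\begin{equation}\label{eq:intro-6}h_{\alpha }\big((1-\lambda )X-\lambda Y\big)\ls h_{\alpha }(X),\qquad 0<\lambda <1,\quad \alpha\gr 1.\end{equation}

Our use of Berwald's inequality is suggested by the restricted Loomis-Whitney inequalities of Brazitikos, Giannopoulos and Liakopoulos
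\cite[Theorem 1.2]{BGL}, whose argument builds on \cite{GHP}. They estimate each fibre of a projection separately and integrate over the base.
This leaves them with the wrong power of a concave function, and Berwald's inequality corrects the exponent.
Our proof has similar steps, for the fibres of the map $(x,y)\mapsto x-y$. Let $g$ be the density of $X-Y$, and for $t>0$ let $f_t(x)=f(x/t)^t$.
In the simplest case, our estimate for the fibre over $w$ reads
\begin{equation}\label{eq:intro-7}
g(w)^{\alpha }\gr 2^{-n(\alpha -1)}\int_{\R^n}f_t(y)f_t(y+\alpha w)\,dy,\qquad \alpha >1,\quad t=\tfrac{1+\alpha }{2}.\end{equation}
Integration over $w$ produces $\int f^t$ rather than $\int f^{\alpha }$, and the functional form of Berwald's inequality takes us from $t$ to $\alpha $.
Nothing is lost in either step when $f$ is of exponential type, and the constant survives the limit $\alpha\to 1$.

The same estimate on the fibres gives a sharp reverse Young inequality. For a log-concave density $f$ we write
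$$\Delta_mf(w_1,\ldots ,w_m)=\int_{\R^n}f(y)f(y+w_1)\cdots f(y+w_m)\,dy$$
for the density of $(X_1-X_0,\ldots ,X_m-X_0)$, and we set
\begin{equation}\label{eq:intro-8}\gamma (m,\alpha )=\frac{\alpha^{\alpha }(m+1)^{m+1}}{(m+\alpha )^{m+\alpha }}.\end{equation}

\begin{theorem}\label{th:intro-3}Let $f$ be a log-concave density on $\R^n$, let $m\gr 1$, $0<\alpha <\infty $ and $\beta =\frac{(m+1)\alpha }{m+\alpha }$.
If $\alpha >1$ then
\begin{equation}\label{eq:intro-9}\int_{\R^{mn}}(\Delta_mf)^{\alpha }\gr\gamma (m,\alpha )^n\left (\int_{\R^n}f^{\beta }\right )^{m+\alpha },\end{equation}
and if $\alpha <1$ then the opposite inequality holds. In both cases there is equality if $f$ is of exponential type.
\end{theorem}

The order $\alpha =0$ corresponds to \eqref{eq:intro-1}, whose constant grows like $4^n$ and not like $2^n$. So the bound $n\log 2$ has to fail for small $\alpha $.
Using Theorem \ref{th:intro-3} we show that, in high dimensions, the change occurs precisely at the Shannon entropy.

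\begin{theorem}\label{th:intro-4}Let $0<\alpha <1$ and let $X=X_0,\ldots ,X_m$ be as in Theorem $\ref{th:intro-2}$. Then,
\begin{equation}\label{eq:intro-10}h_{\alpha }(X_1-X_0,\ldots ,X_m-X_0)\ls m\,h_{\alpha }(X)+n\,c(m,\alpha ),\end{equation}
where
\begin{equation}\label{eq:intro-11}c(m,\alpha )=\frac{\log\gamma (m,\alpha )}{1-\alpha }
=\frac{1}{1-\alpha }\int_{\alpha }^1\log\Big(1+\frac mu\Big)\,du.\end{equation}
No smaller constant is valid in all dimensions.
\end{theorem}

Formula \eqref{eq:intro-11} shows that $\log 2<c(1,\alpha )<\frac{\log\alpha }{\alpha -1}$ for $0<\alpha <1$, and that $c(1,\alpha )\to\log 4$ as $\alpha\to 0$.
Thus, Theorems \ref{th:intro-2} and \ref{th:intro-4} improve \eqref{eq:intro-4} for every $\alpha <2$ and give the best dimension-free constant for
every order. We prove these inequalities in Section 3 and determine the cases of equality in Section 4.

In Section 5 we show that there is no such change in dimension one. The argument there is elementary, and it applies also to log-concave distributions on $\Z $.
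These were studied in \cite{MT} too, where the constant obtained for the Shannon entropy is again $1$.

\begin{theorem}\label{th:intro-5}Let $X$ and $Y$ be independent with the same log-concave distribution, either on $\R $ or on $\Z $.
For every $0<\alpha\ls\infty $ we have
\begin{equation}\label{eq:intro-12}h_{\alpha }(X-Y)\ls h_{\alpha }(X)+\log 2,\end{equation}
where on $\Z $ the entropies are taken with respect to the counting measure. In both settings the constant is optimal for every $\alpha $.
\end{theorem}

\section{Notation and background information}

We write $|A|$ for the Lebesgue measure of a set $A$, and all logarithms are natural. A function $f:\R^d\to [0,\infty )$ is log-concave if $f=e^{-V}$ for a convex
function $V:\R^d\to (-\infty ,\infty ]$. A log-concave density is bounded, decays exponentially, and is continuous outside the boundary of its support, which is a null set.
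We always choose its upper semicontinuous version, which attains its maximum. The boundary values of this version are the limits along segments from the interior of the
support. Hence, two upper semicontinuous log-concave functions with positive integral that agree almost everywhere agree everywhere.
A probability sequence $(p_j)_{j\in\Z }$ is log-concave if its support is an interval of integers and $p_j^2\gr p_{j-1}p_{j+1}$ for all $j$.

If $X$ has a log-concave density $f$ on $\R^d$, then $h_{\alpha }(X)$ is finite and depends continuously on $\alpha\in (0,\infty ]$, where $h_1(X)=h(X)$ and
$h_{\infty }(X)=-\log\|f\|_{\infty }$. The same is true on $\Z $. For an invertible linear map $A$ and any $x_0$ we have
\begin{equation}\label{eq:not-1}h_{\alpha }(AX+x_0)=h_{\alpha }(X)+\log |\det A|.\end{equation}

The Pr\'ekopa-Leindler inequality states that if $u,v,M:\R^n\to [0,\infty )$ are integrable and
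$M\big(\frac{x+y}{2}\big)\gr\sqrt{u(x)v(y)}$ for all $x,y$, then
\begin{equation}\label{eq:not-2}\int M\gr\left (\int u\int v\right )^{1/2}.\end{equation}
Dubuc \cite{Dubuc} proved that if equality holds in \eqref{eq:not-2} and the integrals are positive, then there exist $c>0$ and $z\in\R^n$ such that
$u(y)=c\,v(y-z)$ for almost every $y$. We also use Pr\'ekopa's theorem \cite{Prekopa}: integrating a log-concave function with respect to some of its variables
gives a log-concave function of the remaining ones. In particular, all the random vectors in our theorems have log-concave densities.

For a log-concave density $f=e^{-V}$ on $\R^n$ and $t>0$ we define
\begin{equation}\label{eq:not-3}f_t(x)=f(x/t)^t\qquad\hbox{and}\qquad B(t)=\int_{\R^n}f_t=t^n\int_{\R^n}f^t.\end{equation}
The function $f_t$ is the usual functional analogue of the dilate $tK$ of a convex body (see \cite{KlM}).
Since $(x,t)\mapsto tV(x/t)$ is convex, the function $(x,t)\mapsto f_t(x)$ is log-concave on $\R^n\times (0,\infty )$. Also, $B$ is smooth, with
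\begin{equation}\label{eq:not-4}B(1)=1\qquad\hbox{and}\qquad B^{\prime }(1)=n-h(X).\end{equation}

Finally, we need Yudin's theorem on lattice cones (see \cite[Chapter 3]{AT}). Let $C\subset\R^n$ be a closed convex cone with non-empty interior which contains no line.
If $C\cap (C-v)$ is a translate of $C$ for every $v\in\R^n$, then $C$ is generated by $n$ linearly independent vectors.

\section{Entropic Rogers-Shephard inequalities}

We use Berwald's inequality \cite{Berwald} through Borell's refinement \cite{Borell}, in its limiting form for log-concave functions.
This form can be found in \cite{FMW}, together with the short proof that we recall.

\begin{lemma}\label{lem:berwald}For every log-concave density $f$ on $\R^n$, the function $B$ is log-concave on $(0,\infty )$. In particular, for all
$\alpha >0$ and $0\ls\mu\ls 1$,
\begin{equation}\label{eq:main-1}B\big((1-\mu )\alpha +\mu\big)\gr B(\alpha )^{1-\mu }.\end{equation}
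\end{lemma}

\begin{proof}Apply Pr\'ekopa's theorem to $(x,t)\mapsto f_t(x)$, and use $B(1)=1$.\end{proof}

Next, we describe the fibres. By \eqref{eq:not-1}, multiplying all the $a_i$ by $\rho >0$ adds $mn\log\rho $ to both sides of \eqref{eq:intro-5}.
So we may assume that the numbers $\lambda_i=1/a_i$ satisfy $\lambda_0+\cdots +\lambda_m=1$. We set
$$\lambda =(\lambda_0,\ldots ,\lambda_m),\qquad \one =(1,\ldots ,1)\in\R^{m+1},\qquad \Lambda =\lambda_0\cdots\lambda_m=1/s(a),$$
and we denote by $G$ the density of
$$W=(a_1X_1-a_0X_0,\ldots ,a_mX_m-a_0X_0).$$
For $y\in\R^n$, $w=(w_1,\ldots ,w_m)\in\R^{mn}$ and $t=(t_0,\ldots ,t_m)\in (0,\infty )^{m+1}$ we define, with the convention $w_0=0$,
\begin{equation}\label{eq:main-2}J(y,w,t)=\prod_{i=0}^mf_{t_i}\big(\lambda_i(y+w_i)\big)\qquad\hbox{and}\qquad\Psi (w,t)=\int_{\R^n}J(y,w,t)\,dy.\end{equation}
The function $J$ is log-concave in $(y,w,t)$. Therefore $\Psi $, which is finite everywhere, is log-concave in $(w,t)$.
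The linear substitution $x_i=\lambda_i(y+w_i)$, $0\ls i\ls m$, has Jacobian $\Lambda^n$ and satisfies $a_ix_i-a_0x_0=w_i$. It follows that
\begin{equation}\label{eq:main-3}G(w)=\Lambda^n\Psi (w,\one )\qquad\hbox{and}\qquad\Lambda^n\int_{\R^{mn}}\Psi (w,t)\,dw=\prod_{i=0}^mB(t_i).\end{equation}
The reason for introducing the parameters $t_i$ is that some of the new fibres can be computed exactly. For every $\theta >0$ we have
\begin{equation}\label{eq:main-4}J(y,0,\theta\lambda )=\prod_{i=0}^mf(y/\theta )^{\theta\lambda_i}=f_{\theta }(y),\qquad\hbox{and hence}\qquad\Psi (0,\theta\lambda )=B(\theta ).\end{equation}
The next lemma compares an arbitrary fibre with one of these.

\begin{lemma}\label{lem:fibre}Let $\alpha ,\theta >0$ and assume that $t=\alpha\one +(1-\alpha )\theta\lambda $ has positive coordinates.
If $\alpha >1$ then, for every $w\in\R^{mn}$,
\begin{equation}\label{eq:main-5}\Psi (w,\one )^{\alpha }\gr B(\theta )^{\alpha -1}\,\Psi (\alpha w,t),\end{equation}
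and consequently
\begin{equation}\label{eq:main-6}\int_{\R^{mn}}G^{\alpha }\gr\Lambda^{n(\alpha -1)}\alpha^{-mn}B(\theta )^{\alpha -1}\prod_{i=0}^mB(t_i).\end{equation}
If $\alpha <1$ then both inequalities are reversed.
\end{lemma}

\begin{proof}If $\alpha >1$, we apply the log-concavity of $\Psi $ to the convex combination
$$(w,\one )=\frac{1}{\alpha }(\alpha w,t)+\Big(1-\frac{1}{\alpha }\Big)(0,\theta\lambda ).$$
If $\alpha <1$, we apply it to
$$(\alpha w,t)=\alpha (w,\one )+(1-\alpha )(0,\theta\lambda ).$$
In view of \eqref{eq:main-4}, this gives \eqref{eq:main-5} in the first case and its reverse in the second. We then multiply by $\Lambda^{n\alpha }$,
integrate with respect to $w$ and use \eqref{eq:main-3}.
\end{proof}

\medskip

\noindent {\bf Proof of the inequality in Theorem \ref{th:intro-2}.} Let $1<\alpha <\infty $. We apply Lemma \ref{lem:fibre} with $\theta =1$, so that
$t_i=(1-\lambda_i)\alpha +\lambda_i$. Since $\sum_{i=0}^m(1-\lambda_i)=m$, Lemma \ref{lem:berwald} gives
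\begin{equation}\label{eq:main-7}\prod_{i=0}^mB(t_i)\gr\prod_{i=0}^mB(\alpha )^{1-\lambda_i}=\alpha^{mn}\left (\int_{\R^n}f^{\alpha }\right )^m.\end{equation}
Inserting this into \eqref{eq:main-6} we obtain
\begin{equation}\label{eq:main-8}\int_{\R^{mn}}G^{\alpha }\gr\Lambda^{n(\alpha -1)}\left (\int_{\R^n}f^{\alpha }\right )^m.\end{equation}
We take logarithms and divide by $1-\alpha <0$. The result is $h_{\alpha }(W)\ls m\,h_{\alpha }(X)-n\log\Lambda $, which is \eqref{eq:intro-5}.
The cases $\alpha =1$ and $\alpha =\infty $ follow by continuity. $\hfill\Box $

\begin{remark}\label{rem:exp}\rm Let us check that \eqref{eq:intro-5} is an equality, for every $\alpha >0$, when $X$ is of exponential type. By \eqref{eq:not-1} and the additivity
of $h_{\alpha }$ over independent coordinates, it is enough to consider $n=1$ and $f(x)=e^{-x}$ on $[0,\infty )$. Then $J(y,w,\one )=\exp (-y-\sum_i\lambda_iw_i)$ for
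$y\gr -\min_jw_j$, and $J(y,w,\one )=0$ otherwise. So $G=\Lambda e^{-N}$, where
$$N(w)=\sum_{i=0}^m\lambda_iw_i-\min_{0\ls j\ls m}w_j$$
is positively homogeneous. A change of scale gives $\int G^{\alpha }=\Lambda^{\alpha -1}\alpha^{-m}$. Since $\int f^{\alpha }=1/\alpha $, we have equality in \eqref{eq:main-8}.
\end{remark}

\noindent {\bf Proof of Theorem \ref{th:intro-3}.} We take $\lambda_i=\frac{1}{m+1}$ for all $i$. Then $\Lambda =(m+1)^{-(m+1)}$ and $W=(m+1)(X_1-X_0,\ldots ,X_m-X_0)$, so that
$$\int G^{\alpha }=(m+1)^{mn(1-\alpha )}\int (\Delta_mf)^{\alpha }.$$
We apply Lemma \ref{lem:fibre} with $\theta =\beta $. For this choice, $t_i=\alpha +\frac{(1-\alpha )\alpha }{m+\alpha }=\beta $ for all $i$. If $\alpha >1$, we get
\begin{equation}\label{eq:main-9}\int (\Delta_mf)^{\alpha }\gr (m+1)^{n(1-\alpha )}\alpha^{-mn}B(\beta )^{m+\alpha },\end{equation}
and if $\alpha <1$ we get the opposite inequality. This is the assertion, because $B(\beta )=\beta^n\int f^{\beta }$ and
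$(m+1)^{1-\alpha }\alpha^{-m}\beta^{m+\alpha }=\gamma (m,\alpha )$.

For the product of standard exponential densities we have $B\equiv 1$, and Remark \ref{rem:exp} shows that \eqref{eq:main-9} is an equality. Replacing $X$ by $AX+x_0$
multiplies both sides by $|\det A|^{m(1-\alpha )}$. $\hfill\Box $

\medskip

\noindent {\bf Proof of Theorem \ref{th:intro-4}.} Since $\beta =\frac{m}{m+\alpha }\cdot\alpha +\frac{\alpha }{m+\alpha }\cdot 1$ and $\int f=1$, H\"older's inequality gives
$\big(\int f^{\beta }\big)^{m+\alpha }\ls\big(\int f^{\alpha }\big)^m$. Then, Theorem \ref{th:intro-3} shows that
$$\int (\Delta_mf)^{\alpha }\ls\gamma (m,\alpha )^n\left (\int f^{\alpha }\right )^m,$$
which is \eqref{eq:intro-10}. The second formula in \eqref{eq:intro-11} holds because $\gamma (m,1)=1$ and the derivative of $\log\gamma (m,\alpha )$ with respect to $\alpha $ is $-\log (1+m/\alpha )$.

To see that the constant is optimal, let $X$ be uniformly distributed on a simplex $K$ of volume $1$, so that $h_{\alpha }(X)=0$. Let $b_0,\ldots ,b_n$ be the barycentric coordinates
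of $K$ and let $\ell_0,\ldots ,\ell_n$ be their linear parts. The set $K\cap (K-w_1)\cap\cdots\cap (K-w_m)$ is described by the inequalities
$$b_j(y)\gr N_j(w):=\max\{0,-\ell_j(w_1),\ldots ,-\ell_j(w_m)\},\qquad 0\ls j\ls n.$$
Put $N=N_0+\cdots +N_n$. This set is a homothetic copy of $K$ with ratio $1-N(w)$ if $N(w)\ls 1$, and it is empty otherwise. Thus, $\Delta_mf=(1-N)_+^n$.
Since $N$ is positively homogeneous, integration in polar coordinates gives
$$\int (\Delta_mf)^{\alpha }=\binom{mn+\alpha n}{mn}^{-1}|\{N\ls 1\}|$$
for every $\alpha >0$, the binomial coefficient being defined through the Gamma function. The integral equals $1$ for $\alpha =1$, and this determines $|\{N\ls 1\}|$. Therefore,
\begin{equation}\label{eq:main-10}h_{\alpha }(X_1-X_0,\ldots ,X_m-X_0)=\frac{1}{1-\alpha }\log\left [\binom{mn+n}{mn}\binom{mn+\alpha n}{mn}^{-1}\right ].\end{equation}
By Stirling's formula, $\binom{mn+\alpha n}{mn}^{1/n}\to\frac{(m+\alpha )^{m+\alpha }}{m^m\alpha^{\alpha }}$ as $n\to\infty $. Hence the right hand side of \eqref{eq:main-10}
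is equal to $n\,c(m,\alpha )+o(n)$. $\hfill\Box $

\medskip

The case $m=1$, $\alpha =2$ of Theorem \ref{th:intro-3} has a Fourier analytic meaning. Here $\beta =\frac43$ and $\gamma (1,2)=\frac{16}{27}$.
If $\widehat f(\xi )=\int f(x)e^{-2\pi i\langle x,\xi\rangle }dx$, then $\int (\Delta_1f)^2=\int |\widehat f\,|^4$ by Plancherel's theorem. This gives a reverse Hausdorff-Young inequality.

\begin{corollary}\label{cor:HY}For every integrable log-concave function $f$ on $\R^n$ we have
$$\|\widehat f\,\|_4\gr (16/27)^{n/4}\|f\|_{4/3},$$
with equality for densities of exponential type.
\end{corollary}

\begin{remark}\rm The vectors need not have the same distribution. If the $X_i$ are independent with log-concave densities $f^{(i)}$, we use $f^{(i)}$ in the $i$-th factor of \eqref{eq:main-2}.
Then $\Psi (0,\lambda )=\int\prod_i(f^{(i)})^{\lambda_i}$. When this is positive, the proof of \eqref{eq:main-8}, with Lemma \ref{lem:berwald} applied to each $f^{(i)}$, gives
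$$h_{\alpha }(W)\ls\sum_{i=0}^m(1-\lambda_i)h_{\alpha }(X_i)+n\log s(a)-\log\int_{\R^n}\prod_{i=0}^m\big(f^{(i)}\big)^{\lambda_i},\qquad \alpha\gr 1.$$
\end{remark}

\section{The cases of equality}

We keep the notation of Section 3. The set $\Omega =\{w:G(w)>0\}$ consists of those $w$ for which there is a $y$ such that all the points $\lambda_i(y+w_i)$ lie in the interior of the
support of $f$. In particular, $\Omega $ is open. For $w\in\Omega $ and $0\ls\varepsilon\ls 1$ we set
$$P_{\varepsilon }(w)=(1-\varepsilon )(w,\one )+\varepsilon (0,\lambda )\qquad\hbox{and}\qquad
D_{\varepsilon }(w)=\log\Psi (P_{\varepsilon }(w))-(1-\varepsilon )\log\Psi (w,\one ).$$
Since $\Psi $ is log-concave and $\Psi (0,\lambda )=1$, the function $\varepsilon\mapsto D_{\varepsilon }(w)$ is concave and vanishes at $0$ and $1$. Therefore,
\begin{equation}\label{eq:eq-1}D_{\varepsilon }(w)\gr 2\varepsilon D_{1/2}(w)\gr 0\qquad\hbox{for }0\ls\varepsilon\ls\tfrac12.\end{equation}
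We obtained the inequality for the Shannon entropy as a limit, so we first prove a version of it with a remainder term.

\begin{lemma}\label{lem:remainder}We have
\begin{equation}\label{eq:eq-2}h(W)+2\,\E D_{1/2}(W)\ls m\,h(X)+n\log s(a).\end{equation}
\end{lemma}

\begin{proof}Let $0<\varepsilon\ls\frac12$. Using \eqref{eq:main-3}, then \eqref{eq:eq-1} and Jensen's inequality, we write
\begin{align*}
(1-\varepsilon )^{-mn}\prod_{i=0}^mB\big(1-\varepsilon (1-\lambda_i)\big)&=\Lambda^n\int_{\R^{mn}}\Psi (P_{\varepsilon }(w))\,dw
\gr\E\,\frac{\Psi (P_{\varepsilon }(W))}{\Psi (W,\one )}\\
&=\E\exp\big(D_{\varepsilon }(W)-\varepsilon\log\Psi (W,\one )\big)\\
&\gr\exp\Big(\varepsilon\big(2\,\E D_{1/2}(W)+h(W)+n\log\Lambda\big)\Big).
\end{align*}
We take logarithms, divide by $\varepsilon $ and let $\varepsilon\to 0$. By \eqref{eq:not-4}, the left hand side tends to
$mn-m(n-h(X))=m\,h(X)$. Since $\Lambda =1/s(a)$, this proves \eqref{eq:eq-2}.
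\end{proof}

\begin{lemma}\label{lem:translate}Assume that equality holds in \eqref{eq:intro-5} for some $1\ls\alpha <\infty $. Then, for every $w\in\Omega $ there exist $c(w)>0$ and $z(w)\in\R^n$ such that
\begin{equation}\label{eq:eq-3}\prod_{i=0}^mf\big(\lambda_i(y+w_i)\big)=c(w)f(y-z(w))\qquad\hbox{for all }y\in\R^n.\end{equation}
\end{lemma}

\begin{proof}We first check that $D_{1/2}=0$ almost everywhere on $\Omega $. For $\alpha =1$ this follows from Lemma \ref{lem:remainder}. For $\alpha >1$, we must have equality in \eqref{eq:main-5},
with $\theta =1$, for almost every $w\in\Omega $. For such a $w$, the concave function $\log\Psi $ on the segment from $(0,\lambda )$ to $(\alpha w,t)$ meets its chord at the interior point $(w,\one )$.
So it is affine on this segment, and $D_{1/2}(w)=0$.

If $D_{1/2}(w)=0$, then we have equality in \eqref{eq:not-2} for the functions
$$u=J(\cdot ,w,\one ),\qquad v=J(\cdot ,0,\lambda )=f,\qquad M=J(\cdot ,P_{1/2}(w)).$$
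Dubuc's theorem gives \eqref{eq:eq-3} for almost every $y$.

Now let $w\in\Omega $ be arbitrary. Since $\Omega $ is open, there is a sequence $w^k\to w$ in $\Omega $ with $D_{1/2}(w^k)=0$. The functions $J(\cdot ,w^k,\one )$ converge to $J(\cdot ,w,\one )$ almost everywhere,
and they are dominated by $\|f\|_{\infty }^mf(\lambda_0\,\cdot )$. Hence their integrals and their barycenters converge. This means that $c(w^k)$ converges to a positive limit $c(w)$ and
$z(w^k)$ converges to some $z(w)$. Passing to the limit in $L_1$ we get \eqref{eq:eq-3} for almost every $y$. Both sides are upper semicontinuous and log-concave, so they agree everywhere.
\end{proof}

\medskip

\noindent {\bf End of the proof of Theorems \ref{th:intro-1} and \ref{th:intro-2}.} In view of Remark \ref{rem:exp}, it remains to show that equality in \eqref{eq:intro-5}, for some $1\ls\alpha <\infty $,
forces $X$ to be of exponential type. A translation of $X$ only translates $W$. So we may assume that $f=f(0)e^{-V}$, where $V$ is convex and lower semicontinuous, and $V\gr V(0)=0$.
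Let $C=\{V<\infty\}$. By Lemma \ref{lem:translate}, for every $w\in\Omega $ there exist $z\in\R^n$ and $b\in\R $ such that
\begin{equation}\label{eq:eq-4}\sum_{i=0}^mV\big(\lambda_i(y+w_i)\big)=V(y-z)+b\qquad\hbox{for all }y\in\R^n.\end{equation}

\smallskip

\noindent {\it Step 1: $V$ is positively homogeneous.} Since $0\in C$, we have $\lambda_iy\in {\rm int}(C)$ for every $y\in {\rm int}(C)$, and hence $0\in\Omega $. Take $w=0$ in \eqref{eq:eq-4}.
Comparing the minima of the two sides we see that $b=0$. So the functions $\exp (-\sum_iV(\lambda_iy))$ and $\exp (-V(y))$ have the same integral.
By convexity $V(\lambda_iy)\ls\lambda_iV(y)$, so the first function dominates the second. Hence they agree almost everywhere, and therefore everywhere:
$$\sum_{i=0}^mV(\lambda_iy)=V(y)\qquad\hbox{for all }y\in\R^n.$$
Let $\mu =\max_i\lambda_i\in (0,1)$. If $V(y)<\infty $, this identity forces $V(\mu y)=\mu V(y)$. If $V(y)=\infty $, then one of the $V(\lambda_iy)$ is infinite, and so is $V(\mu y)$.
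Thus the non-decreasing function $r\mapsto V(ry)/r$ on $(0,\infty )$ is invariant under $r\mapsto\mu r$, and it must be constant.

It follows that $V$ is sublinear and that $C$ is a convex cone with non-empty interior. In particular, $\Omega =\R^{mn}$. Also, $V(y)>0$ for $y\neq 0$, because $f$ tends to $0$ at infinity.
Taking $w=(v,0,\ldots ,0)$ in \eqref{eq:eq-4}, we see that for every $v\in\R^n$ there exist $z$ and $b$ such that
\begin{equation}\label{eq:eq-5}(1-\lambda_1)V(y)+\lambda_1V(y+v)=V(y-z)+b\qquad\hbox{for all }y\in\R^n.\end{equation}

\smallskip

\noindent {\it Step 2: $V$ is linear on $C$.} Consider the set
$$C_0=\{x\in C:V(x+y)=V(x)+V(y)\hbox{ for all }y\in C\}.$$
It is closed under addition and under multiplication by positive scalars, and $V$ is additive on it. Fix $v\in\R^n$ and let $z,b$ be as in \eqref{eq:eq-5}. For all $y\in C$ and $r\gr 0$ we have
$$(1-\lambda_1)V(z+ry)+\lambda_1V(z+v+ry)=rV(y)+b.$$
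The two terms on the left are convex in $r$ and their sum is finite and affine, so both are finite and affine. Let $x$ be either $z$ or $z+v$, and let $\sigma $ be the slope of $r\mapsto V(x+ry)$.
Sublinearity gives $\sigma\ls V(y)$. Lower semicontinuity gives $V(y)\ls\lim_{r\to\infty }V(y+x/r)=\sigma $. So $\sigma =V(y)$ for every $y\in C$, which means that $z$ and $z+v$ belong to $C_0$.

Since $v$ was arbitrary, $C_0-C_0=\R^n$. Hence the restriction of $V$ to $C_0$ extends to a linear functional $\ell $ on $\R^n$. Given $y\in C$, we write $y=x^{\prime }-x$ with $x,x^{\prime }\in C_0$ and get
$$V(y)=V(x+y)-V(x)=\ell (x^{\prime })-\ell (x)=\ell (y).$$

\smallskip

\noindent {\it Step 3: $C$ is simplicial.} The cone $C$ is closed, because $V$ is lower semicontinuous and equal to $\ell $ on $C$. It contains no line, because $\ell >0$ on $C\setminus\{0\}$.
Comparing the sets on which the two sides of \eqref{eq:eq-5} are finite, we get
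$$C\cap (C-v)=C+z.$$
By Yudin's theorem, $C$ is generated by linearly independent vectors $v_1,\ldots ,v_n$, which we normalize so that $\ell (v_j)=1$. In this basis, the coordinates of $X$ are independent standard exponential variables.

This completes the proof of Theorem \ref{th:intro-2}. Theorem \ref{th:intro-1} is the case $m=1$, $a_0=a_1=1$ and $\alpha =1$. $\hfill\Box $

\section{Inequalities on the line and on the integers}

Theorem \ref{th:intro-5} rests on a comparison between the mass that $X-Y$ gives to $[-a,a]$ and the mass that $X$ gives to an interval of half that length.
The hypothesis of the next lemma involves only the shift by $a$, so that it applies also to step functions.

\begin{lemma}\label{lem:line}Let $f$ be a probability density which is positive on an open interval $I\subseteq\R $ and vanishes outside $I$. Let $a>0$ and assume that $f(x+a)/f(x)$ is non-increasing on $I$.
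If $X$ and $Y$ are independent with density $f$, then for every $x\in\R $,
\begin{equation}\label{eq:line-1}\Prob (|X-Y|\ls a)\gr\Prob (x\ls X\ls x+a).\end{equation}
\end{lemma}

\begin{proof}The supremum of the right hand side over $x\in\R $ equals its supremum over $x\in I$, so we may assume that $x\in I$. The distribution function $F$ of $X$ is a homeomorphism from $I$ onto $(0,1)$.
For $0<u<1$ we define
$$\varphi (u)=1-F\big(F^{-1}(u)+a\big)=\int_u^1\frac{f(F^{-1}(r)+a)}{f(F^{-1}(r))}\,dr.$$
The integrand is non-increasing, so $\varphi $ is convex. Moreover, $\varphi (0^+)\ls 1$ and $\varphi (1^-)=0$. Let $u=F(x)$. Bounding $\varphi $ by its chords over $(0,u)$ and $(u,1)$ we get
$$\Prob (Y-X>a)=\int_0^1\varphi (r)\,dr\ls u\,\frac{1+\varphi (u)}{2}+(1-u)\,\frac{\varphi (u)}{2}=\frac{u+\varphi (u)}{2}.$$
By symmetry, $\Prob (|X-Y|>a)\ls u+\varphi (u)=F(x)+1-F(x+a)$, which is \eqref{eq:line-1}.
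\end{proof}

\medskip

\noindent {\bf Proof of Theorem \ref{th:intro-5}.} Let $\nu $ be the Lebesgue measure on $\R $ or the counting measure on $\Z $, and let $p$ and $q$ be the densities of $X$ and $X-Y$ with respect to $\nu $.
We claim that for every $s>0$,
\begin{equation}\label{eq:line-2}\int (p-s)_+\,d\nu\ls\frac12\int (2q-s)_+\,d\nu .\end{equation}
The set $A=\{p>s\}$ is a bounded interval, and we may assume that $a=\nu (A)>0$. It is enough to find a set $A^{\prime }$ with $\nu (A^{\prime })=2a$ and $\Prob (X-Y\in A^{\prime })\gr\Prob (X\in A)$, because then
$$\int (p-s)_+\,d\nu =\Prob (X\in A)-sa\ls\int_{A^{\prime }}\Big(q-\frac s2\Big)\,d\nu .$$
On $\R $, Lemma \ref{lem:line} shows that we can take $A^{\prime }=[-a,a]$. On $\Z $, let $U,U^{\prime }$ be uniform on $[0,1]$, with $X,Y,U,U^{\prime }$ independent.
The density of $X+U$ is the step function $x\mapsto p_{\lfloor x\rfloor }$. Up to a null set, it satisfies the hypothesis of Lemma \ref{lem:line}, because $a$ is an integer and $p$ is log-concave. Since $q$ is even, we get
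$$\Prob (X\in A)\ls\Prob (|X-Y+U-U^{\prime }|\ls a)=\sum_{|j|<a}q_j+\frac{q_a+q_{-a}}{2}=\sum_{j=-a+1}^aq_j.$$
So we can take $A^{\prime }=\{-a+1,\ldots ,a\}$, and \eqref{eq:line-2} is proved.

Since $p$ and $q$ have total mass $1$, \eqref{eq:line-2} is equivalent to $\int\min\{p,s\}\,d\nu\gr\frac12\int\min\{2q,s\}\,d\nu $. We now use the identities
$$x^{\alpha }=\alpha (\alpha -1)\int_0^{\infty }(x-s)_+s^{\alpha -2}ds\quad (\alpha >1),\qquad
x^{\alpha }=\alpha (1-\alpha )\int_0^{\infty }\min\{x,s\}s^{\alpha -2}ds\quad (0<\alpha <1).$$
They show that $\int p^{\alpha }d\nu\ls 2^{\alpha -1}\int q^{\alpha }d\nu $ if $\alpha >1$, and that the opposite inequality holds if $\alpha <1$. In both cases this is \eqref{eq:intro-12}.
The orders $1$ and $\infty $ follow by continuity.

On $\R $, the exponential distribution gives equality by Remark \ref{rem:exp}. On $\Z $, let $p_j=(1-r)r^j$ for $j\gr 0$, where $0<r<1$. Then $q_j=\frac{1-r}{1+r}r^{|j|}$ and
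$$h_{\alpha }(X-Y)-h_{\alpha }(X)=\frac{1}{1-\alpha }\log\frac{1+r^{\alpha }}{(1+r)^{\alpha }}.$$
This is the R\'enyi entropy of the two-point distribution $\big(\frac{1}{1+r},\frac{r}{1+r}\big)$, also for the limiting orders $1$ and $\infty $. It tends to $\log 2$ as $r\to 1$. $\hfill\Box $

\begin{remark}\rm Our results do not determine the best constant in \eqref{eq:intro-10} for a fixed dimension $n\gr 2$ and $0<\alpha <1$. For $m=1$, the supremum of $h_{\alpha }(X-Y)-h_{\alpha }(X)$ is at most $n\,c(1,\alpha )$.
It is at least the larger of $n\log 2$ and the value \eqref{eq:main-10} given by the simplex. It would be interesting to know whether one of these two examples is always extremal.
\end{remark}

\footnotesize
\bigskip

\noindent {\bf Keywords:} Log-concave random vectors, R\'enyi entropy, Rogers-Shephard inequality, Berwald's inequality, reverse entropy power inequality.

\smallskip

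\noindent {\bf 2020 MSC:} Primary 52A40; Secondary 94A17, 60E15, 26D15.

\end{document}
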